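\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[The spectral flow isomorphism]{On the spectral flow isomorphism beyond the infinite component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\Mul}{\mathcal{M}}
\newcommand{\Ff}{\mathit{Fred}}
\newcommand{\her}{\mathrm{her}}
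\newcommand{\Id}{\mathrm{Ideal}}
\newcommand{\Ped}{\mathrm{Ped}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\section{Introduction}

The spectral flow of a path of self-adjoint Fredholm operators on $l_2$ is the signed count of the eigenvalues which cross zero. It goes back to Atiyah and Lusztig, and its basic topological property is that it is a complete invariant. The space of self-adjoint Fredholm operators on $l_2$ has three components. Two are convex, and on the third, spectral flow maps the fundamental group isomorphically onto $\mathbb{Z}$ (\cite{AS}, \cite{APS}). So at \emph{every} base point, one knows both that spectral flow detects all loops and which values it takes. This paper is about the same two questions for multiplier algebras.

We first recall some history. The case of type $II_\infty$ factors is due to Perera and Phillips (\cite{Perera}, \cite{Phillips}). Spectral flow with values in K theory was developed by many authors, among them Wahl \cite{Wahl} and Kaad--Nest--Rennie \cite{KNR}, and it was recently extended to real Hilbert C*-modules in \cite{BCDR}. Garrisi studied its kernel and image for operators on Banach spaces (\cite{Garrisi}). The result closest to ours is the Spectral Flow Isomorphism Theorem of Ng, Sutradhar and Wang. Let $\B$ be a separable C*-algebra, and let $\Ff_{SA}$ be the space of self-adjoint Fredholm operators in $\Mul(\B)$. For $X \in \Ff_{SA}$, let $p_+$ and $p_-$ be the positive and negative spectral projections of the image of $X$ in the corona algebra. Then \cite{NSW} Theorem 5.10 says that spectral flow
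$$Sf_* : \pi_1(\Ff_{SA}, X) \rightarrow K_0(\B)$$
is an isomorphism, provided that $\B$ is stable, $X$ is invertible, and $p_+ \sim 1 \sim p_-$.

The last condition singles out one component, called $\Ff_{SA,\infty}$. In general there are many others. Components correspond to homotopy classes of projections in the corona algebra, and already for a stabilized UHF algebra there are uncountably many. The method of \cite{NSW} does not reach them, since it rests on the Kuiper theorem of Mingo and Cuntz--Higson (\cite{Mingo}, \cite{CH}), applied to the parts of $\B$ where $X$ is positive and negative. Those parts need not be stable.

Our main result (Theorem \ref{thm:main}) treats these other components, and also nonstable $\B$. Call $X$ \emph{everywhere indefinite} if neither $p_+$ nor $p_-$ vanishes in the corona algebra of a nonzero quotient of $\B$. For simple $\B$, this excludes only the two convex components. Suppose that one of the following holds:
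\begin{enumerate}
\item[(a)] $\B$ is stable, $1 \precsim p_+$ and $1 \precsim p_-$.
\item[(b)] $\B$ is stable and has stable rank one, and $X$ is everywhere indefinite.
\item[(c)] $\B$ is $\Z$-stable (not necessarily stable), and $X$ is everywhere indefinite.
\end{enumerate}
Here $\Z$ is the Jiang--Su algebra. We prove that spectral flow is then an isomorphism
$$Sf_* : \pi_1(\Ff_{SA}, X) \ \cong\ G(p_+) \cap G(p_-) \ \subseteq\ K_0(\B),$$
where $G(p)$ is the group of Fredholm indices of unitaries in the corner cut down by $p$. In case (a) this group is all of $K_0(\B)$, so the theorem of \cite{NSW} is a special case. In case (c), with $\B$ exact, we compute it:
$$\pi_1(\Ff_{SA}, X) \cong \{ x \in K_0(\B) : \tau_*(x) = 0 \text{ for each trace } \tau \text{ that is finite on a lift of } p_+ \text{ or of } p_- \}.$$
The algebra $\B$ need not be simple or have projections, and the component of $X$ need not contain an invertible operator. We also show that neither the regularity of $\B$ nor the indefiniteness of $X$ can be dropped from (b) and (c). In particular, there is a simple stable AH algebra for which $Sf_*$ is neither injective nor surjective, at a base point where $p_+$ and $p_-$ are both full (Theorem \ref{thm:counter}).

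In Section 2, we use the fibration of \cite{Perera} and \cite{NSW} to reduce injectivity to the connectedness of certain unitary groups. In Sections 3 and 4, we prove that connectedness by a Kuiper theorem which does not need stability (Theorem \ref{thm:Kuiper}). A special case is that $U(\Mul(\B))$ is norm-connected whenever $\B$ has no nonzero unital quotient and either has stable rank one or is $\Z$-stable. For related work on particular classes of simple algebras, see \cite{Elliott}, \cite{LinNg} and \cite{CNS}. Computations of the K theory of $\Mul(\B)$ and its corona, for simple pure $\B$, are announced in \cite{NW} 3.19. We have not seen them; for those algebras, they may overlap with the special case just mentioned and with the case $p=1$ of Theorem \ref{thm:traces}.

Several of our tools have older sources. Factoring a multiplier unitary into two block diagonal ones is an idea from \cite{Elliott}, and pushing an obstruction off to infinity is the swindle familiar from proofs of Kuiper's theorem. Lemma \ref{lem:thin} uses the Hessenberg reduction from linear algebra; for related uses of dense invertibles, see \cite{FuLin} Section 9 and \cite{Fu}. The counterexample uses the Chern class methods of Villadsen (\cite{Vill1}, \cite{Vill2}) and R{\o}rdam (\cite{RorStab}).

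Section 5 contains the trace formula, the main theorem and the examples. The Appendix states the results that we quote, which are labelled (F1)--(F9). We do not know whether stability can be removed from (b).

\section{Spectral flow on an arbitrary component}

\textbf{Throughout this paper, $\B$ is a nonunital separable C*-algebra, $h \in \B$ is a strictly positive contraction, and $\{e_n\}$ is an approximate unit of $\B$ with $e_{n+1}e_n = e_n$. We write $\Mul =_{df} \Mul(\B)$ and $\C =_{df} \Mul/\B$.}

\subsection{Notation}

Let $\pi : \Mul \rightarrow \C$ be the quotient map and $\partial : K_1(\C) \rightarrow K_0(\B)$ the index map. For a proper closed ideal $\I$ of $\B$ (possibly zero), let $\pi_\I : \Mul \rightarrow \Mul(\B/\I)/(\B/\I)$ be the natural map. It factors through $\C$.

For a C*-algebra $\E$, let $\E^+$ be $\E$ with a new unit adjoined, and let $U(1+\E)$ be the group of unitaries in $1 + \E$. For $a \in \B_+$, put $\her(a) =_{df} \overline{a\B a}$, let $\Id(a)$ be the closed ideal generated by $a$, and let $s(a) \in \B^{**}$ be its support projection. Cuntz subequivalence is written $\precsim$, and Cuntz classes $\langle a \rangle$. The function $f_\epsilon$ is $0$ on $[0,\epsilon/2]$, $1$ on $[\epsilon,\infty)$, and linear in between. Paths are norm-continuous.

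By a \emph{trace} on $\B$ we mean a densely finite, lower semicontinuous trace. A trace $\tau$ induces $\tau_* : K_0(\B) \rightarrow \mathbb{R}$. It extends to a strictly lower semicontinuous trace on $\Mul_+$ by $\tau(y) = \sup_n \tau(e_n^{1/2} y e_n^{1/2})$.

\begin{df}
\begin{enumerate}
\item $\Ff_{SA}$ is the space of self-adjoint $X \in \Mul$ with $\pi(X)$ invertible, in the norm topology. For such $X$, put $p_\pm =_{df} 1_{\geq 0}(\pm\pi(X))$. We call $X$ \emph{everywhere indefinite} if $\pi_\I(p_+) \neq 0$ and $\pi_\I(p_-) \neq 0$ for every proper closed ideal $\I$ of $\B$.
\item For a projection $p \in \C$, put
\begin{align*}
\hh_p &=_{df} \pi^{-1}(p\C p), \qquad \Mul_p =_{df} \{ Y \in \Mul : \pi(Y)p = p\pi(Y) \},\\
G(p) &=_{df} \{ \partial[u + 1 - p] : u \in U(p\C p) \}.
\end{align*}
Let $\T(p)$ be the set of traces $\tau$ on $\B$ such that $p$ has a positive lift $c \in \Mul$ with $\tau(c) < \infty$.
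\end{enumerate}
\end{df}

Note that $\hh_p$ is a hereditary subalgebra of $\Mul$ containing $\B$, and that $G(p)$ is a subgroup of $K_0(\B)$.

\subsection{The fibration and the spectral flow of a loop}

Fix $X \in \Ff_{SA}$. We follow \cite{Perera} and \cite{NSW} Section 4. By the Bartle--Graves theorem, $\pi$ has a continuous section $\varsigma : \C_{SA} \rightarrow \Mul_{SA}$. The map
$$\Ff_{SA} \rightarrow Proj(\C) : A \mapsto 1_{\geq 0}(\pi(A))$$
is a homotopy equivalence. Indeed, $q \mapsto \varsigma(2q-1)$ is a right inverse, and the other composition is joined to the identity by straight lines.

Next, consider $\alpha : U(\Mul) \rightarrow Proj(\C)$, where $\alpha(U) =_{df} \pi(U)p_+\pi(U)^*$. A projection $q$ near $q_0$ has the form $e^{ia}q_0e^{-ia}$ with $a \in \C_{SA}$ depending continuously on $q$, and $e^{ia}$ lifts to $e^{i\varsigma(a)}$. Hence $\alpha$ has clopen range and local sections, so it is a principal $U(\Mul_{p_+})$-bundle over its range. We get an exact sequence
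\begin{equation} \label{equ:LES}
\pi_k(U(\Mul_{p_+})) \rightarrow \pi_k(U(\Mul)) \rightarrow \pi_k(\Ff_{SA},X) \stackrel{\mu}{\rightarrow} \pi_{k-1}(U(\Mul_{p_+})) \rightarrow \pi_{k-1}(U(\Mul))
\end{equation}
for each $k \geq 1$. For a loop $\{A_t\}$ at $X$, lift $1_{\geq 0}(\pi(A_t))$ along $\alpha$ to a path $\{U_t\}$ with $U_0 = 1$. Then $\mu$ sends the class of the loop to the component of $U_1$.

\begin{df} \label{df:Sf}
With the above notation, the \emph{spectral flow} homomorphism $Sf_* : \pi_1(\Ff_{SA},X) \rightarrow K_0(\B)$ is given by
$$Sf_*([\{A_t\}]) =_{df} \partial[\pi(U_1)p_+ + p_-].$$
\end{df}

\begin{rmk}
This is the spectral flow of \cite{NSW} whenever the latter is defined, i.e., when $\B$ is stable and $X$ is invertible. To see this, put $P = 1_{\geq 0}(X)$. The projections $U_tPU_t^*$ lift $1_{\geq 0}(\pi(A_t))$. So by \cite{NSW} Propositions 2.23 and 2.2, their spectral flow is the essential codimension $[U_1PU_1^* : P]$. By \cite{NSW} Lemma 5.1, applied after replacing $P$ by $P \oplus 1 \oplus 0$, this is the Fredholm index of $PU_1P$.
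\end{rmk}

Consider the following condition, which holds for every stable $\B$ by (F3).
\begin{enumerate}
\item[($*$)] The group $U(\Mul)$ is connected, every unitary of index zero in $\C$ lifts to a unitary in $\Mul$, and $\pi_1(U(\Mul_{p_+})) \rightarrow \pi_1(U(\Mul))$ is surjective.
\end{enumerate}

\begin{prop} \label{prop:reduction}
Assume $(*)$. Then $\mu : \pi_1(\Ff_{SA},X) \rightarrow \pi_0(U(\Mul_{p_+}))$ is bijective, and the range of $Sf_*$ is $G(p_+) \cap G(p_-)$.

If, in addition, $U(1 + \hh_{p_+})$ and $U(1 + \hh_{p_-})$ are path-connected, then $Sf_*$ is injective.
\end{prop}

\begin{proof}
The first statement follows from (\ref{equ:LES}). For $U \in U(\Mul_{p_+})$, write $\pi(U) = u_+ + u_-$ with $u_\pm \in U(p_\pm\C p_\pm)$. The indices of $u_+ + p_-$ and $p_+ + u_-$ add up to $\partial[\pi(U)] = 0$, so the first lies in $G(p_+) \cap G(p_-)$. Conversely, if $u_\pm \in U(p_\pm \C p_\pm)$ have opposite indices, then $u_+ + u_-$ lifts to a unitary, which necessarily lies in $\Mul_{p_+}$. This gives the range.

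Suppose that $u_+ + p_-$ has index zero, and let $U_+$ be a unitary lift of it. Then $U_+ \in 1 + \hh_{p_+}$ and $U_+^*U \in 1 + \hh_{p_-}$. Since $\hh_{p_\pm} \subseteq \Mul_{p_+}$, the additional hypothesis connects $U$ to $1$ in $U(\Mul_{p_+})$.
\end{proof}

\section{Absorbing elements}

This section contains the local part of our Kuiper theorem. We move a unitary from one hereditary subalgebra into another, which may be far smaller, along a path whose length is bounded by a \emph{universal} constant. Put $Q_0 =_{df} \mathrm{diag}(1,0)$.

\begin{df}
Let $a, b \in \B_+$. We say that $b$ \emph{absorbs} $a$ if $ab = 0$ and the following statements hold:
\begin{enumerate}
\item[(A1)] If $Q \in Q_0 + \M_2(\her(a))$ is a projection and $[Q] - [Q_0] = 0$ in $K_0(\her(a+b))$, then $Q = TQ_0T^*$ for some $T \in U(1 + \M_2(\her(a+b)))$.
\item[(A2)] Every $u \in U(1 + \her(a))$ is joined to an element of $U(1 + \her(b))$ by a path of length at most $10$ in $U(1 + \her(a+b))$.
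\end{enumerate}
\end{df}

\begin{lem} \label{lem:thin}
Suppose that $\B$ has stable rank one or is $\Z$-stable. Let $a, b \in \B_+$ with $a \in \Id(b)$, let $u \in U(1 + \her(a))$, and let $\epsilon > 0$.

Then there exist a self-adjoint $\kappa \in \her(a)$ with $\|\kappa\| \leq 2\pi$, and $y \in \her(a)$ with $y^*y \precsim b$, such that
$$\| ue^{-i\kappa} - (1 + y) \| < \epsilon.$$
\end{lem}

\begin{proof}
Since we are free to perturb $u$, we may replace $a$ by $(a - \eta)_+$ for a small $\eta$. Then $a = \sum_{j=1}^N x_j^*bx_j$ for some $N \geq 2$ and $x_j \in \B$. In particular, $\langle a \rangle \leq N \langle b \rangle$.

\medskip
\noindent \emph{Case 1: $\B$ has stable rank one.} Put $\E =_{df} \her(b)$ and $\R =_{df} \E^+$. By (F1), applied to the column $(b^{1/2}x_j)_j$, we may identify $\her(a)$ with a hereditary subalgebra $\A$ of $\M_N(\E)$, without changing Cuntz classes. By (F4), $\R$ has dense invertibles.

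We use Gram--Schmidt over $\R$. Every invertible matrix $Y$ is a product $wr$, where $w$ is unitary and $r$ is upper triangular with positive invertible diagonal. Here $r$ is the Cholesky factor of $Y^*Y$, so $r$ is near $1$ if $Y$ is near a unitary.

Call $T \in \M_N(\R)$ \emph{Hessenberg} if $T_{ij} = 0$ for $i > j+1$ and each $T_{j+1,j}$ is invertible. Starting from $u$, do the following for $j = 1, \dots, N-1$. Perturb the $(j+1,j)$ entry to be invertible. The part $\xi \in \R^{N-j}$ of column $j$ below the diagonal is then the first column of an invertible lower triangular matrix. Factor that matrix as $w_jr$. Then $w_j^*\xi = (r_{11},0,\dots,0)^t$. So conjugation by $1_j \oplus w_j^*$ puts column $j$ in the required form, and it does not change the earlier columns.

We end with a Hessenberg matrix $T_0$ as close as we like to a unitary conjugate of $u$. Factor $T_0 = Tr$. Then $T = T_0r^{-1}$ is unitary and still Hessenberg. Thus, given $0 < \eta < 1$, there are a Hessenberg unitary $T$ and a unitary $w \in \M_N(\R)$ such that $u_1 =_{df} wTw^*$ satisfies $\|u_1 - u\| < \eta$.

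Deleting the first row and the last column of $T + 1$ leaves a triangular matrix with invertible diagonal. Represent $\R$ faithfully and unitally, and write vectors as $\zeta = (\zeta', \zeta_N)$, where $\zeta_N$ is the last coordinate. Then there is $0 < \gamma < 1$ with $\|(T+1)(\zeta',0)\| \geq \gamma\|\zeta'\|$ for all $\zeta'$. Let $\Gamma =_{df} \{\lambda \in \mathbb{T} : |\lambda + 1| \leq \gamma/2\}$. For $\zeta$ in the spectral subspace of $T$ belonging to $\Gamma$,
$$\gamma(\|\zeta\| - \|\zeta_N\|) \leq \gamma\|\zeta'\| \leq \tfrac{\gamma}{2}\|\zeta\| + 2\|\zeta_N\|,$$
and so $\|\zeta\| \leq (6/\gamma)\|\zeta_N\|$.

Let $g \in C(\mathbb{T})$ vanish off $\Gamma$. The scalar part of $T$ is within $\eta$ of $1$, so $g(T) \in \M_N(\E)$. If $E$ denotes the last diagonal matrix unit, the above estimate gives
\begin{equation} \label{equ:small}
g(T)^*g(T) \leq (6/\gamma)^2 g(T)^*Eg(T) \precsim Eg(T)g(T)^*E \precsim b.
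\end{equation}

Choose a continuous real function $\phi$ on $\mathbb{T}$ with $|\phi| \leq |\mathrm{Arg}|$ and $\phi = \mathrm{Arg}$ off $\Gamma$. Take $g(\lambda) =_{df} \lambda e^{-i\phi(\lambda)} - 1$, which vanishes off $\Gamma$. Both $|\phi(\lambda)|$ and $|g(\lambda)|$ are at most $2|\lambda - 1|$, however small $\gamma$ is. Choose a positive contraction $\chi \in \A$ with $\|(1-\chi)(u-1)\| < \eta$. Then $\|(1-\chi)|u_1 - 1|\,\| < 2\eta$. Hence, the elements
$$\kappa =_{df} \chi\phi(u_1)\chi \quad \text{and} \quad y =_{df} \chi g(u_1)\chi$$
of $\A$ are within $8\eta$ of $\phi(u_1)$ and $g(u_1)$ respectively. Since $u_1e^{-i\phi(u_1)} = 1 + g(u_1)$, we get $\|ue^{-i\kappa} - 1 - y\| \leq 17\eta$. By (\ref{equ:small}), $y^*y \precsim b$. Take $\eta < \epsilon/17$.

\medskip
\noindent \emph{Case 2: $\B$ is $\Z$-stable.} By (F5), after another small perturbation, we may write $\her(a) = \A \otimes \Z$ with $u - 1 \in \A \otimes 1$. So there is a *-homomorphism $\rho : C_0(0,1) \otimes \Z \rightarrow \her(a)$ with $\rho((e^{2\pi it} - 1) \otimes 1) = u - 1$. By (F6), embed $C[0,1]$ unitally in $\Z$, so that the trace of $\Z$ gives Lebesgue measure. Functions of $(t,r) \in [0,1]^2$ which vanish for $t = 0,1$ are now elements of $C_0(0,1) \otimes \Z$.

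Let $\delta = 1/m$, where $m > 20(N+1)$ is an integer. Put
$$F(t,r) =_{df} \min\Big\{1, \ \tfrac{1}{\delta}\big(t - \tfrac{1+r}{3}\big)_+\Big\}, \qquad y_0 =_{df} e^{2\pi iF} - 1.$$
With $\kappa =_{df} \rho(2\pi(t - F))$ and $y =_{df} \rho(y_0)$, we have $ue^{-i\kappa} = 1 + y$.

The function $y_0$ vanishes off the strip $0 < t - (1+r)/3 < \delta$. For $1 \leq j < m$, let $g_j \in C_0(0,1)_+$ have open support $((j-1)\delta, (j+1)\delta)$. For $t$ in this interval, the strip confines $r$ to an open interval of length $9\delta$. Let $z_j \in C[0,1]_+$ have as open support the part of that interval inside $[0,1]$. Then $y_0^*y_0 \precsim \sum_j g_j \otimes z_j$.

Let $z \in C[0,1]_+$ have open support of measure $10\delta$. By strict comparison in $\Z$, $z_j \precsim z$ for all $j$, and $2(N+1)\langle z \rangle \leq \langle 1 \rangle$. The $g_j$ with $j$ of a fixed parity are pairwise orthogonal. Hence $\langle y_0^*y_0 \rangle \leq 2\langle g \otimes z \rangle$, where $g \in C_0(0,1)$ is strictly positive. Therefore,
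$$(N+1)\langle y^*y \rangle \leq \langle \rho(g \otimes 1) \rangle \leq \langle a \rangle \leq N\langle b \rangle.$$
By almost unperforation (F6), $y^*y \precsim b$.
\end{proof}

\begin{prop} \label{prop:absorb}
Let $a, b \in \B_+$ be orthogonal. Then $b$ absorbs $a$ in each of the following cases:
\begin{enumerate}
\item $\B$ has stable rank one or is $\Z$-stable, and $a \in \Id(b)$.
\item $\B$ is stable, and $b = ShS^*$ for an isometry $S \in \Mul$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Proof of (A2).} Let $0 < \epsilon < 1$, and take $\kappa$ and $y$ as in Lemma \ref{lem:thin}. In case (2), every positive element of $\B$ is $\precsim b$, so $\kappa = 0$ and $y = u - 1$ will do. A path of length at most $2\pi$ joins $u$ to $u' =_{df} ue^{-i\kappa}$. We have $\|\,|u'-1|^2 - y^*y\| < 5\epsilon$. So by (F1),
$$(|u'-1|^2 - 5\epsilon)_+ = z^*z \quad \text{with} \quad zz^* \in \her(b).$$
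Collapsing a small arc about $1$ by the functional calculus, we move $u'$ to some $u'' \in U(1 + \her(z^*z))$, along a path of length $O(\sqrt{\epsilon})$. Since $z^*z \in \her(a)$ is orthogonal to $zz^*$, we have $\her(z^*z + zz^*) \cong \M_2(\her(z^*z))$. Conjugation by rotations joins $u'' \oplus 1$ to $1 \oplus u'' \in 1 + \her(b)$, with length at most $\pi$. The total length is at most $3\pi + O(\sqrt{\epsilon})$, which is less than $10$ for small $\epsilon$.

\medskip
\emph{Proof of (A1).} Put $\E =_{df} \her(a+b)$. If $\B$ has stable rank one, then (F4) gives a unitary $T \in \M_2(\E^+)$ with $Q = TQ_0T^*$. Its scalar part $T_0$ commutes with $Q_0$, and we replace $T$ by $TT_0^*$.

If $\B$ is $\Z$-stable, write $\E = \E_0 \otimes \Z$. This is an ideal in the unital $\Z$-stable algebra $\R =_{df} \E_0^+ \otimes \Z$, and the quotient map $\R \rightarrow \Z$ splits. The projection $Q$ acts as a unit on $b \oplus 0$, the element $b$ is full in $\E$, and $Q$ has nonzero image in the simple algebra $\M_2(\Z)$. So $Q$ is full in $\M_2(\R)$, and similarly so is $1 - Q$. By (F7), $Q = TQ_0T^*$ for a unitary $T \in \M_2(\R)$. Replace $T$ by $TT_0^*$, where $T_0 \in \M_2(\Z)$ is the image of $T$.

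In case (2), $\E$ is the algebra of compact operators on the Hilbert module $\overline{a\B} \oplus \B \cong \B$ (see (F2)). So $\E \cong \B \otimes \K$. After conjugating by a unitary near $1$, we may assume that $Q$ is the direct sum of a projection $Q' \in \M_{2n}(\B^+)$ and infinitely many copies of $1 \oplus 0$. Since $[Q'] = [1_n]$, the projection $Q' \oplus 1_m \oplus 0_m$ is unitarily equivalent over $\B^+$ to its scalar part for large $m$. Correct the scalar part of the unitary as before.
\end{proof}

\section{A Kuiper theorem for hereditary subalgebras}

\subsection{Ample subalgebras}

\begin{df} \label{df:ample}
A hereditary C*-subalgebra $\hh$ of $\Mul$ with $\B \subseteq \hh$ is \emph{ample} if one of the following holds:
\begin{enumerate}
\item[(H1)] $\B$ has stable rank one or is $\Z$-stable, and $\hh$ contains a positive contraction $c_0$ such that $\|\pi_\I(c_0)\| = 1$ for every proper closed ideal $\I$ of $\B$.
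\item[(H2)] $\B$ is stable, and $\hh$ contains $c_0 = SS^*$ for some isometry $S \in \Mul$.
\end{enumerate}
\end{df}

The norm condition in (H1) will be used through the next lemma. Here $\Ped(\B)$ is the Pedersen ideal (see (F9)).

\begin{lem} \label{lem:exhaust}
Let $\{t_n\}$ be an increasing sequence in $\B_+$ which converges strictly to $t \in \Mul$. Suppose that $\|\pi_\I(t)\| = 1$ for every proper closed ideal $\I$. Put $b_n =_{df} (t_n - \frac12)_+$.

Then $b_n \precsim b_{n+1}$ for all $n$, and for each $y \in \Ped(\B)_+$ there are $N, n$ with $\langle y \rangle \leq N \langle b_n \rangle$.
\end{lem}

\begin{proof}
We have $b_n^3 = b_n(t_n - \frac12)b_n \leq b_nb_{n+1}b_n$, which gives the first statement. Let $\I$ be the closed ideal generated by all the $b_n$. Each $t_n$ has norm at most $\frac12$ in $\B/\I$, so $t$ has norm at most $\frac12$ in $\Mul(\B/\I)$. Hence $\I = \B$. So the algebraic ideal generated by the $b_n$ is dense, and it therefore contains $\Ped(\B)$.
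\end{proof}

Let $\hh$ be ample, and let $U \in U(1 + \hh)$. Our aim is to connect $U$ to $1$. Put $h_0 =_{df} c_0 + |U-1|^2$. For small $\epsilon$, the element $1 + f_\epsilon(h_0)(U-1)f_\epsilon(h_0)$ is close to $U$, and we may replace $U$ by its unitary part. Then the positive contractions $c =_{df} f_{\epsilon/2}(h_0)$ and $d =_{df} f_{\epsilon/4}(h_0)$ lie in $\hh$, and
\begin{equation} \label{equ:local}
c(U-1) = (U-1)c = U - 1, \qquad dc = c.
\end{equation}
Under (H1), $\|\pi_\I(c)\| = 1$ for every proper $\I$. Under (H2), $\|(1-c)S\|^2 \leq \|(1-c)h_0(1-c)\| < 1$. So, replacing $S$ by $cS|cS|^{-1}$, we may assume that $S \in c\Mul$.

\medskip
\textbf{Until the end of the proof of Theorem \ref{thm:Kuiper}, we fix $\hh$, $U$, $c$, $d$ as above, and we put $\D =_{df} \overline{c\B c}$.}
\medskip

Note that $U$ multiplies $\D$, and that $d$ acts as a unit on $\D$. For $w \in U(\Mul)$, put
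$$\ell(w) =_{df} \|(w-1)h\|.$$
Then $\ell(w^*) = \ell(w)$ and $\ell(ww') \leq \ell(w) + \ell(w')$. Recall that $U(\Mul)$ is a topological group in the strict topology. The function $\ell$ is strictly continuous, and the sets $\{\ell < \epsilon\}$ form a neighbourhood base at $1$.

\begin{lem} \label{lem:room}
Let $a \in \D_+$, and suppose that $fa = a$ for a positive contraction $f \in \D$. Let $k \geq 1$ and $\epsilon > 0$.

Then there exists $b \in \D_+$ such that $b$ absorbs $a$, $e_k \in \Id(b)$, and $\|s(b)h\| < \epsilon$.
\end{lem}

\begin{proof}
Assume (H1). Choose $m$ so that $t =_{df} (1-f)c(1-e_m)c(1-f)$ satisfies $\|hth\| < \epsilon^2/2$. For $n > m$, put
$$t_n =_{df} (1-f)c(e_n - e_m)c(1-f) \in \D, \qquad b_n =_{df} (t_n - \tfrac12)_+.$$
Then $ab_n = 0$. Also $s(b_n) \leq 2t$, so $\|s(b_n)h\| < \epsilon$. Since $t - c^2 \in \B$, Lemma \ref{lem:exhaust} shows that $a, e_k \in \Id(b_n)$ for large $n$. Now apply Proposition \ref{prop:absorb} (1).

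Assume (H2). Since $\B$ is stable, there are isometries $S_n \in \Mul$ with $xS_n \rightarrow 0$ for all $x \in \B$. Then $Y_n =_{df} (1-f)SS_n$ satisfies $\|Y_n - SS_n\| \rightarrow 0$. So for large $n$, $T =_{df} Y_n|Y_n|^{-1}$ is an isometry in $(1-f)c\Mul$ with $\|hT\| < \epsilon$. The element $b =_{df} ThT^*$ lies in $\D$, is orthogonal to $a$, and is full in $\B$. Also $s(b) \leq TT^*$. Now apply Proposition \ref{prop:absorb} (2).
\end{proof}

\subsection{Cutting and pushing unitaries}

\begin{lem} \label{lem:cut}
$U$ is a strict limit of elements of $U(1 + \D)$.
\end{lem}

\begin{proof}
Let $J =_{df} \left[\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right]$, and put
$$R_n =_{df} \exp(\tfrac{\pi}{2}\, ce_nc \otimes J), \qquad W_n =_{df} R_n(1 \oplus U)R_n^*(1 \oplus U^*).$$
These are unitaries in $1 + \M_2(\D)$. By (\ref{equ:local}), $W_n \rightarrow U \oplus U^*$ strictly. Hence $Q_n =_{df} W_n^*Q_0W_n \rightarrow Q_0$ strictly. Let $t_n \in \D_+$ be the sum of the diagonal entries of $(Q_n - Q_0)^2$. Then $t_n \rightarrow 0$ strictly, and $(Q_n - Q_0)^2 \leq 2t_n \otimes 1_2$.

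Let $\epsilon > 0$. For $\delta > 0$, put $a_n =_{df} f_\delta(t_n)$. Then $Q_n$ is within $2\sqrt{2\delta}$ of $Q_0 + a_n(Q_n - Q_0)a_n$. An almost idempotent self-adjoint element is close to a projection, and close projections are conjugate by a unitary near $1$. So we can fix $\delta$, independently of $n$, for which there are $W_n' \in U(1 + \M_2(\D))$ with
$$\|W_n' - W_n\| < \epsilon \quad \text{and} \quad Q_n' =_{df} W_n'^*Q_0W_n' \in Q_0 + \M_2(\her(a_n)).$$
Since $s(a_n) \leq 2t_n/\delta$, we can now fix $n$ so that
$$\|s(a_n)h\| < \epsilon \quad \text{and} \quad \|(W_n - U \oplus U^*)h\| < \epsilon.$$

Write $a = a_n$. The class $[Q_n'] - [Q_0] \in K_0(\her(a))$ vanishes in $K_0(\B)$. By continuity of $K_0$, it vanishes in $K_0(\Id(a + e_k))$ for some $k$. Take $b$ from Lemma \ref{lem:room}, with $f = f_{\delta/2}(t_n)$. The class vanishes in $K_0(\Id(a+b))$, and hence, by (F2), in $K_0(\her(a+b))$. By (A1), $Q_n' = TQ_0T^*$ for some $T \in U(1 + \M_2(\her(a+b)))$.

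Now $W_n'T$ commutes with $Q_0$, so $W_n'T = V \oplus V'$ with $V \in U(1 + \D)$. Moreover, $\|(T-1)h\| \leq 2\|s(a+b)h\| \leq 4\epsilon$. Hence $\ell(U^*V) = \|(V - U)h\| \leq 6\epsilon$.
\end{proof}

\begin{lem} \label{lem:push}
Let $u \in U(1 + \D)$, $0 < \epsilon \leq \frac{1}{10}$ and $\eta > 0$.

Then there is an $11$-Lipschitz path $\{w_t\}_{t \in [0,1]}$ in $U(1 + \D)$ such that $w_0 = u$, $\ell(w_1) < \eta$, and
$$\ell(w_t) \leq 2\epsilon + 2\ell(u)/\epsilon \quad \text{for all } t.$$
\end{lem}

\begin{proof}
Put $a =_{df} (|u-1| - \epsilon)_+$. Since $s(a) \leq |u-1|^2/\epsilon^2$, we have $\|s(a)h\| \leq \ell(u)/\epsilon$. Collapsing the arc $|\lambda - 1| \leq \epsilon$ moves $u$ into $U(1 + \her(a))$ along a path of length at most $2\epsilon$. On this path, $\ell \leq \ell(u) + 2\epsilon$.

By Lemma \ref{lem:room}, with $f = f_\epsilon(|u-1|)$, some $b \in \D_+$ with $\|s(b)h\| < \min\{\epsilon, \eta/2\}$ absorbs $a$. Continue along the path given by (A2). On it, $\ell \leq 2\|s(a)h\| + 2\|s(b)h\|$, and at its end, $\ell \leq 2\|s(b)h\| < \eta$. Finally, parametrize by arc length.
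\end{proof}

\subsection{Completing the Kuiper theorem}

\begin{thm} \label{thm:Kuiper}
If $\hh$ is an ample subalgebra of $\Mul$, then $U(1 + \hh)$ is path-connected in the norm topology.
\end{thm}

\begin{proof}
Let $V_0 =_{df} 1$. For $k \geq 1$, we construct $V_k \in U(1+\D)$, an $11$-Lipschitz path $\{S_k(t)\}_{t \in [0,1]}$ in $U(1+\D)$ with $S_k(0) = 1$, a number $0 < \epsilon_k \leq \frac{1}{10}$, and integers $n_1 < n_2 < \cdots$. Put $g_k =_{df} e_{n_k}$ for $k = 1,2$, and $g_k =_{df} e_{n_k} - e_{n_{k-2}+1}$ for $k \geq 3$. We require the following:
\begin{enumerate}
\item $V_k = S_k(1)V_{k-1}$ for odd $k$, and $V_k = V_{k-1}S_k(1)$ for even $k$.
\item $Y_k(t) =_{df} 1 + g_k(S_k(t) - 1)g_k$ is within $4^{-k}$ of $S_k(t)$, for all $t$.
\item $\ell(V_k^*U)$ and $\ell(UV_k^*)$ are less than $\min\{\epsilon_{k+1}^2, 1/k\}$.
\end{enumerate}
Let $\epsilon_1 = \epsilon_2 = \frac{1}{10}$. For $k \geq 3$, we fix $\epsilon_k$ as soon as $n_{k-2}$ is known, in such a way that for $w \in U(\Mul)$,
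\begin{equation} \label{equ:eps}
\ell(w) \leq 5\epsilon_k \ \Longrightarrow\ \|(w-1)e_{n_{k-2}+1}\| < 4^{-k-1}.
\end{equation}

At step $k$, both $\epsilon_k$ and $\epsilon_{k+1}$ are known. By Lemma \ref{lem:cut}, choose $V \in U(1+\D)$ so close to $U$, in the strict topology, that (3) holds with $V$ in place of $V_k$. If $k \geq 3$, then by (3) for $k-1$, we may also arrange that $\ell(V_{k-1}^*V)$ and $\ell(VV_{k-1}^*)$ are less than $\epsilon_k^2$. Apply Lemma \ref{lem:push} with $\epsilon = \epsilon_k$ and $\eta < \epsilon_k$, as follows:
\begin{align*}
k \text{ even:} \quad & u = V_{k-1}^*V, && S_k(t) =_{df} w_{1-t}w_1^*, && V_k =_{df} Vw_1^*;\\
k \text{ odd:} \quad & u = VV_{k-1}^*, && S_k(t) =_{df} w_1^*w_{1-t}, && V_k =_{df} w_1^*V.
\end{align*}
Then (1) holds, and (3) holds if $\eta$ is small enough. If $k \geq 3$, then $\ell(S_k(t)) \leq 5\epsilon_k$, so (\ref{equ:eps}) applies to $S_k(t)$. By compactness, choose $n_k > n_{k-1}$ with $\|(S_k(t) - 1)(1 - e_{n_k})\| < 4^{-k-1}$ for all $t$. Then $\|(S_k(t) - 1)(1 - g_k)\| < 2 \cdot 4^{-k-1}$. Since $S_k(t) - 1$ is normal, the same bound holds with $1 - g_k$ on the left, and (2) follows. This completes the construction.

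We have $g_jg_k = 0$ when $|j-k| \geq 2$, and each $e_n$ is orthogonal to all but finitely many $g_k$. Hence the sums
$$Y_{o}(t) =_{df} 1 + \sum_{k \text{ odd}} (Y_k(t) - 1), \qquad Y_{e}(t) =_{df} 1 + \sum_{k \text{ even}} (Y_k(t) - 1)$$
converge strictly and are block diagonal. So they are $11$-Lipschitz paths starting at $1$. By (2), the $Y_k(t)$ have uniformly bounded inverses, so $Y_o(t)$ and $Y_e(t)$ are invertible.

Again by (2), $Y_o(t) - 1$ differs by an element of $\B$ from the strictly convergent sum $\sum_{k \text{ odd}} (S_k(t) - 1)$. The element $d \in \hh$ is a two-sided unit for this sum, so the sum lies in $\hh$. Thus $Y_o(t) \in 1 + \hh$, and likewise $Y_e(t) \in 1 + \hh$.

By (1),
$$V_{2k} = S_{2k-1}(1) \cdots S_3(1)S_1(1) \cdot S_2(1)S_4(1) \cdots S_{2k}(1).$$
Replacing each $S_j(1)$ by $Y_j(1)$ changes this product by at most $\prod_j (1 + 4^{-j}) - 1 \leq e^{1/3} - 1$. By (3), $V_{2k} \rightarrow U$ strictly. Taking strict limits,
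$$\|U - Y_o(1)Y_e(1)\| \leq e^{1/3} - 1 < 1.$$
So the path $Y_o(t)Y_e(t)$, followed by a line segment, joins $1$ to $U$ through invertible elements of $1 + \hh$. Its unitary part is the required path.
\end{proof}

\begin{cor} \label{cor:K1}
If $\hh$ satisfies (H1), then $K_1(\hh) = 0$.

In particular, suppose that $\B$ has no nonzero unital quotient, and that $\B$ has stable rank one or is $\Z$-stable. Then $U(\Mul(\B))$ is path-connected and $K_1(\Mul(\B)) = 0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:Kuiper} to $\M_n(\hh) \subseteq \Mul(\M_n(\B))$ for every $n$. For the second statement, take $\hh = \Mul$ and $c_0 = 1$.
\end{proof}

\section{The Spectral Flow Isomorphism Theorem}

\subsection{Removing stability}

\textbf{In Subsections 5.1 and 5.2, $\B$ is $\Z$-stable, but need not be stable.}

\begin{lem} \label{lem:Kstable}
Let $p \in \C$ be a nonzero projection, and let $\A$ be any of $\Mul$, $\C$, $p\C p$ and $\Mul_p$. Then the natural map $\pi_k(U(\A)) \rightarrow K_{k+1}(\A)$ is an isomorphism for all $k \geq 0$.
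\end{lem}

\begin{proof}
Note that $\Mul_p$ is an extension of $p\C p \oplus (1-p)\C(1-p)$ by $\B$. So by (F8), $\A$ is separably $\Z$-stable in all four cases. Every compact subset of a matrix algebra over $\A$ thus lives over a separable unital $\Z$-stable subalgebra, and (F7) applies.
\end{proof}

We will use the following construction twice. Let $p \in \C$ be a projection with $\pi_\I(p) \neq 0$ for all proper $\I$, and let $c$ be a positive contractive lift of $p$. We may take $\{e_n\}$ quasicentral for $c$. For $m < n$, put
$$g_{m,n} =_{df} (e_n - e_m)^{1/2}, \qquad b_{m,n} =_{df} (g_{m,n}\,c\,g_{m,n} - \tfrac12)_+.$$
The element $b_{m,n}$ is Cuntz equivalent to $(c^{1/2}(e_n - e_m)c^{1/2} - \frac12)_+$. So for each fixed $m$, the conclusions of Lemma \ref{lem:exhaust} hold for the sequence $\{b_{m,n}\}_{n > m}$.

Call $m_1 < n_1 < m_2 < n_2 < \cdots$ \emph{sparse} if $\|[g_{m_k,n}, c]\| < 2^{-k}$ for all $k$ and all $n > m_k$. Such sequences can be built inductively, with each $n_k$ as large as we please. Write $g_k = g_{m_k,n_k}$ and $b_k = b_{m_k,n_k}$. The $g_k$ are pairwise orthogonal. The strict sum $t =_{df} \sum_k g_kcg_k$ is self-adjoint and differs from $c\sum_k g_k^2$ by an element of $\B$, so $t \in \hh_p$. Hence,
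\begin{equation} \label{equ:unit}
d =_{df} f_{1/2}(t) \in \hh_p \quad \text{and} \quad db_k = b_k \text{ for all } k.
\end{equation}

\begin{prop} \label{prop:star}
If $X \in \Ff_{SA}$ is everywhere indefinite, then $K_1(\Mul) = 0$, the map $K_0(\Mul_{p_+}) \rightarrow K_0(\Mul)$ is surjective, and $(*)$ holds.
\end{prop}

\begin{proof}
The hypothesis implies that $\B$ has no nonzero unital quotient. So by Corollary \ref{cor:K1}, $U(\Mul)$ is connected and $K_1(\Mul) = 0$. Thus $\partial$ is injective. By Lemma \ref{lem:Kstable}, a unitary of index zero in $\C$ is homotopic to $1$, and so it lifts to a unitary. By the same lemma, the last part of $(*)$ is equivalent to the surjectivity on $K_0$, which we now prove.

Let $\J_\pm$ be the closed ideal of $\Mul$ generated by $\hh_{p_\pm}$.

\medskip
\noindent \emph{Claim:} $\J_+ \cap \J_-$ satisfies (H1).

\smallskip
\noindent \emph{Proof of Claim:} Carry out the above construction for a lift $c$ of $p_+$ and for the lift $1-c$ of $p_-$, with one sparse sequence, obtaining $b_k^\pm$ and $d_\pm$. Choose $n_k$ so large that $\langle e_{k+2} \rangle \leq N\langle b_k^\pm \rangle$ for some $N = N(k)$.

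Write $\her(e_{k+2}) = \A \otimes \Z$. Let $y = a \otimes z$, where $a \in \A$ is strictly positive and $z \in \Z_+$ is nonzero with $(N+1)\langle z \rangle \leq \langle 1 \rangle$. Then $\Id(y) = \Id(e_{k+2})$, and $y \precsim b_k^\pm$ by almost unperforation. For small $\delta$, $e_{k+1} \in \Id((y - \delta)_+)$. By (F1), $(y-\delta)_+ = z_\pm^*z_\pm$ with $z_\pm z_\pm^* \in \her(b_k^\pm)$.

The element $v =_{df} z_-z_+^*$ lies in $\overline{b_k^-\B b_k^+}$, and $z_-^*vz_+ = (y-\delta)_+^2$. So $e_{k+1} \in \Id(|v|)$, and hence $e_k \in \Id((|v| - \delta')_+)$ for small $\delta'$. Multiplying $v$ by a function of $|v|$, we get $x_k \in \overline{b_k^-\B b_k^+}$ with $|x_k| = f_{\delta'}(|v|)$. This contraction has norm one in every quotient of $\B$ in which $e_k \neq 0$.

Since $x_k \in \her(g_k)$, the sum $x =_{df} \sum_k x_k$ converges strictly. By (\ref{equ:unit}), $x = d_-xd_+ \in \J_+ \cap \J_-$. For every proper $\I$, $\|\pi_\I(x)\| = \limsup_k \|x_k + \I\| = 1$. So $c_0 = x^*x$ proves the Claim.

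\medskip
By Corollary \ref{cor:K1}, $K_1(\J_+ \cap \J_-) = 0$. Since $\J_+ + \J_- = \Mul$, the Mayer--Vietoris sequence shows that $K_0(\J_+) \oplus K_0(\J_-) \rightarrow K_0(\Mul)$ is surjective. By (F2), $K_0(\hh_{p_\pm}) \cong K_0(\J_\pm)$. Since $\hh_{p_\pm} \subseteq \Mul_{p_+}$, we are done.
\end{proof}

\subsection{The index groups and traces}

\begin{thm} \label{thm:traces}
Suppose that $\B$ is exact and $\Z$-stable. Let $p \in \C$ be a projection with $\pi_\I(p) \neq 0$ for every proper closed ideal $\I$ of $\B$.

Then
$$G(p) = \{ x \in K_0(\B) : \tau_*(x) = 0 \text{ for all } \tau \in \T(p) \}.$$
\end{thm}

\begin{proof}
By Lemma \ref{lem:Kstable} and the six term sequence of $0 \rightarrow \B \rightarrow \hh_p \rightarrow p\C p \rightarrow 0$, the group $G(p)$ is the kernel of $K_0(\B) \rightarrow K_0(\hh_p)$.

Let $\tau \in \T(p)$, and let $\J_\tau$ be the closed ideal of $\Mul$ spanned by the positive elements of finite trace. It contains $\B$ and a lift of $p$, and hence it contains $\hh_p$. Since $\tau$ is densely finite on $\J_\tau$, the map $\tau_*$ factors through $K_0(\J_\tau)$. So $\tau_*$ vanishes on $G(p)$.

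Conversely, suppose that $\tau_*(x) = 0$ for all $\tau \in \T(p)$. Let $c$ and $b_{m,n}$ be as in Subsection 5.1. For some $j$, $x$ is the image of an element $x_0 \in K_0(\her(e_j))$. Whenever $e_j \in \Id(b)$, let $x_b$ be the image of $x_0$ in $K_0(\Id(b)) \cong K_0(\her(b))$.

\medskip
\noindent \emph{Claim:} Fix $m$, and write $b = b_{m,n}$. For all large $n$, every tracial state $\tau$ of $\her(b)$ satisfies $|\tau_*(x_b)| < 1$.

\smallskip
\noindent \emph{Proof of Claim:} Otherwise, for infinitely many $n$, there is a tracial state $\tau_n$ of $\her(b_{m,n})$ violating the inequality. Extend it to a trace on $\Id(b_{m,n})$. If $\langle y \rangle \leq N\langle b_{m,n} \rangle$, then $\tau_n(y) \leq N\|y\|$. So by Lemma \ref{lem:exhaust}, for each $y \in \Ped(\B)_+$, the numbers $\tau_n(y)$ are defined and bounded for large $n$. Their limit along a free ultrafilter is a positive trace on $\Ped(\B)$, which extends to a trace $\tau$ on $\B$ by (F9). Since $\her(e_j) \subseteq \Ped(\B)$, we have $|\tau_*(x)| = \lim |(\tau_n)_*(x_0)| \geq 1$.

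Put $t_n =_{df} c^{1/2}(e_n - e_m)c^{1/2}$, and let $t$ be its strict limit. For $n' \geq n$ we have $(t_n - \frac12)_+ \precsim b_{m,n'}$, so $\tau((t_n - \frac12)_+) \leq 1$. By strict lower semicontinuity, $\tau((t - \frac12)_+) \leq 1$. But $2(t - \frac12)_+$ lifts $p$. So $\tau \in \T(p)$, which is a contradiction. This proves the Claim.

\medskip
Choose a sparse sequence such that the Claim holds for every $b_k$. Write $\her(b_k) = \E_k \otimes \Z$ and $\R_k =_{df} \E_k^+ \otimes \Z$. Then $|\tau_*(x_{b_k})| < 1$ for every tracial state $\tau$ of $\R_k$. Since $\R_k$ is exact, these are all of its normalized quasitraces.

Write $x_{b_k} = [P] - [1_r]$, where $r \geq 2$ and $P$ is a full projection over $\R_k$. By (F7), $P \sim 1_{r-1} \oplus P'$ for some projection $P'$. The projection $P' \oplus 1$ is full and all its traces are less than $3$. So by (F7) again, it is equivalent to a projection $P_k \in \M_3(\R_k)$, and $[P_k] = [1_2] + x_{b_k}$. The image of $P_k$ in $\M_3(\Z)$ is unitarily equivalent to $1_2 \oplus 0$. Conjugating by a unitary of $\M_3(\Z) \subseteq \M_3(\R_k)$, we may assume that it equals $1_2 \oplus 0$. Put
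$$E =_{df} 1_3 \oplus 0_2, \qquad Q_k =_{df} 1 \oplus P_k \oplus 0 \in E + \M_5(\her(b_k)).$$

In $K_0(\her(b_k + b_{k+1}))$, both $[Q_k] - [E]$ and $[Q_{k+1}] - [E]$ equal $x_{b_k + b_{k+1}}$. The added summands make $Q_k$, $Q_{k+1}$ and their complements full. So, as in the proof of (A1), there exists $T_k \in U(1 + \M_5(\her(b_k + b_{k+1})))$ with $T_kQ_kT_k^* = Q_{k+1}$. Form the block diagonal strict sums
$$\mathbf{Q}_k =_{df} E + \sum_{i \geq 0} (Q_{k+2i} - E), \qquad \mathbf{T}_k =_{df} 1 + \sum_{i \geq 0} (T_{k+2i} - 1).$$
By (\ref{equ:unit}), these are projections and unitaries in $\M_5(\hh_p^+)$, and $\mathbf{T}_k\mathbf{Q}_k\mathbf{T}_k^* = \mathbf{Q}_{k+1}$. Hence, in $K_0(\hh_p)$,
$$0 = [\mathbf{Q}_1] - [\mathbf{Q}_3] = [Q_1] - [E].$$
The right side is the image of $x$. So $x \in G(p)$.
\end{proof}

\subsection{The main theorem}

\begin{thm} \label{thm:main}
Let $\B$ be a nonunital separable C*-algebra, and let $X \in \Mul(\B)$ be a self-adjoint Fredholm operator. Suppose that one of the following holds:
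\begin{enumerate}
\item[(a)] $\B$ is stable, $1 \precsim p_+$ and $1 \precsim p_-$.
\item[(b)] $\B$ is stable and has stable rank one, and $X$ is everywhere indefinite.
\item[(c)] $\B$ is $\Z$-stable, and $X$ is everywhere indefinite.
\end{enumerate}

Then spectral flow induces a group isomorphism
$$Sf_* : \pi_1(\Ff_{SA}, X) \rightarrow G(p_+) \cap G(p_-).$$

In case (a), $G(p_+) \cap G(p_-) = K_0(\B)$. In case (c), $\pi_k(\Ff_{SA},X) \cong \pi_1(\Ff_{SA},X)$ for every odd $k$, and if $\B$ is also exact, then
$$G(p_+) \cap G(p_-) = \{ x \in K_0(\B) : \tau_*(x) = 0 \text{ for all } \tau \in \T(p_+) \cup \T(p_-) \}.$$
\end{thm}

\begin{proof}
Condition $(*)$ holds by (F3) in cases (a) and (b), and by Proposition \ref{prop:star} in case (c). So by Proposition \ref{prop:reduction} and Theorem \ref{thm:Kuiper}, the first statement follows once $\hh_p$ is ample for $p = p_+$ and $p = p_-$.

In cases (b) and (c), any positive contractive lift of $p$ gives (H1). In case (a), let $v \in \C$ be an isometry with $vv^* \leq p$, and let $Y$ be a lift of $v$. With $S_n$ as in the proof of Lemma \ref{lem:room}, $S_n^*Y^*YS_n \rightarrow 1$. So for large $n$, $S =_{df} YS_n|YS_n|^{-1}$ is an isometry with $SS^* \in \hh_p$. This is (H2).

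In case (a), every element of $K_0(\B)$ is the index of some $u \in U(\C)$, by (F3). The unitary $vuv^* + p - vv^*$ of $p\C p$ has the same index. So $G(p) = K_0(\B)$.

In case (c), for odd $k$, Lemma \ref{lem:Kstable} turns (\ref{equ:LES}) into
$$K_0(\Mul_{p_+}) \rightarrow K_0(\Mul) \rightarrow \pi_k(\Ff_{SA},X) \rightarrow K_1(\Mul_{p_+}) \rightarrow K_1(\Mul).$$
By Proposition \ref{prop:star}, $\pi_k(\Ff_{SA},X) \cong K_1(\Mul_{p_+})$ for all such $k$. The last formula follows from Theorem \ref{thm:traces}.
\end{proof}

For simple algebras, we get the classical statement with no restriction on the component.

\begin{cor}
Let $\B$ be a simple separable stable C*-algebra which has stable rank one or is $\Z$-stable.

Then two paths in $\Ff_{SA}$ with the same invertible endpoints are homotopic, with endpoints fixed, if and only if they have the same spectral flow in the sense of \cite{NSW}.
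\end{cor}

\begin{proof}
Spectral flow is homotopy invariant and additive under concatenation (\cite{NSW} Proposition 3.6). So we need only show that a loop with zero spectral flow is null-homotopic. If $p_+ = 0$ or $p_- = 0$ at its base point, then the component is convex. Otherwise the base point is everywhere indefinite, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{ex}
Let $\B$ be the simple stable AF algebra with $K_0(\B) = \mathbb{Q}^2$ in the strict order. It is $\Z$-stable, and its two extremal traces $\tau_1, \tau_2$ give the coordinates on $K_0(\B)$. Let $P \in \Mul$, with $1 - P \sim 1$, be a strict sum of orthogonal projections $q_n \in \B$, and let $X = 2P - 1$. A trace lies in $\T(\pi(P))$ exactly when it is finite on $P$, since a projection in $\J_\tau$ has finite trace. So according as $[q_n]$ is $(1,1)$, $(2^{-n},1)$ or $(2^{-n},2^{-n})$, spectral flow identifies $\pi_1(\Ff_{SA},X)$ with $\mathbb{Q}^2$, $0 \oplus \mathbb{Q}$ or $0$.
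\end{ex}

\subsection{The hypotheses cannot be dropped}

\begin{ex}
In (b) and (c), it is not enough to assume that $p_+$ and $p_-$ are nonzero. Let $\A$ be an irrational rotation algebra, and let $u \in U(\A)$ have nonzero $K_1$ class. The algebra $\B =_{df} c_0(\mathbb{N}, \A \otimes \K)$ is stable and $\Z$-stable, and has stable rank one. Let $P, U \in \Mul$ be the constant sequences with values $1 \otimes e_{11}$ and $1 + (u-1) \otimes e_{11}$, and put $X = 2P - 1$.

By Proposition \ref{prop:reduction}, some loop at $X$ is sent by $\mu$ to the component of $U$. Its spectral flow is $\partial[\pi(U)] = 0$. But the loop is not null-homotopic, because $\pi(U)p_+$ is not connected to the unit in the unitary group of $p_+\C p_+ = l_\infty(\A)/c_0(\A)$.
\end{ex}

The next result shows that regularity is needed in (b) and (c), and that in (a) one cannot merely assume that $p_\pm$ are full.

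\begin{thm} \label{thm:counter}
There exist a simple separable stable AH algebra $\B$ and a projection $P \in \Mul(\B)$ with $P \sim 1 - P$, such that
$$Sf_* : \pi_1(\Ff_{SA}, 2P-1) \rightarrow K_0(\B)$$
is neither injective nor surjective.
\end{thm}

\begin{proof}
We define compact spaces $Z_i$ and vector bundles $E_i$, $\theta_i$ over $Z_i$, omitting pullbacks from the notation. Let $Z_1 = S^3$, let $E_1 = 0$, and let $\theta_1$ be the trivial line bundle. Given stage $i$, let $r_i$ be the rank of $E_i$, and let $L_i$ be the tautological line bundle over $\mathbb{CP}^{r_i}$. Put $\theta_{i+1} =_{df} \theta_i \oplus (\mathrm{rank}\,\theta_i)L_i$, and choose $N_i$ so that this bundle embeds in the trivial bundle of rank $N_i$ over $Z_i \times \mathbb{CP}^{r_i}$. Let $F_{i+1}$ be the sum of the Hopf bundles of the factors of $(S^2)^{N_i}$. Put
$$Z_{i+1} =_{df} Z_i \times \mathbb{CP}^{r_i} \times (S^2)^{N_i}, \qquad E_{i+1} =_{df} E_i \oplus r_iL_i \oplus F_{i+1}.$$
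By the K\"unneth formula, the top Chern class $c_{r_i}(E_i)$ is nonzero, and it is pulled back from the factors other than $S^3$. Each $\theta_i$ has a trivial line summand. Since twice the Hopf bundle has a trivial line summand, $\theta_{i+1}$ embeds in $F_{i+1} \oplus F_{i+1}$.

Choose $z_i \in Z_i$ so that, for each $j$, the images of $\{z_i\}_{i \geq j}$ are dense in $Z_j$. Let $\B$ be the stabilization of the inductive limit of the algebras $C(Z_i) \otimes \K$ under the maps $f \mapsto f \oplus (f(z_i) \otimes L_i)$. A nonzero $f$ eventually vanishes nowhere, so $\B$ is simple.

Let $\theta, q_i \in \B$ be the projections given by $\theta_1$ and $F_i$, and consider the Hilbert module $H =_{df} \bigoplus_{i \geq 2} q_i\B$. Since $\theta \precsim q_i \oplus q_i$, the module $H \oplus H$ has $(\theta\B)^\infty \cong \B$ as a direct summand. So $H \oplus H \cong \B$ by (F2). Let $P \in \Mul$ be the projection onto the first summand. Then $P \sim 1 - P$, and $P\B P$ has an approximate unit of projections $P_i$, where $P_i$ is equivalent to the image of $E_i$. Note that the image of $E_i$ at a later stage $k$ is a summand of $E_k$.

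\medskip
\emph{$Sf_*$ is not surjective.} Suppose that $u \in U(p_+\C p_+)$ has index $-[\theta]$. Lift $u$ to $Y \in P\Mul P$. For large $i$, the polar part $V$ of $Y(P - P_i)$ is a lift of $u$ with $V^*V = P - P_i$. Then $R =_{df} P - VV^*$ is a projection in $P\B P$ with $[R] = [P_i] + [\theta]$. Also, $R \precsim P_j$ for some $j$. These relations hold at some finite stage $k$. There, $E_k$ has a summand with the same K theory class as a bundle having a trivial line summand. The top Chern class of this summand is zero, so $c_{r_k}(E_k) = 0$, a contradiction. Hence $-[\theta] \notin G(p_+)$, and Proposition \ref{prop:reduction} applies.

\medskip
\emph{$Sf_*$ is not injective.} Let $w \in U(1 + \B)$ come from a generator of $K^1(S^3)$. By Proposition \ref{prop:reduction}, it suffices to show that $w$ is not connected to $1$ in $U(\Mul_{p_+})$. Suppose that $\{W_t\}$ is such a path, starting at $1$. Lift the two corners of $\pi(W_t)$ to get a path of unitaries $U_t$, commuting with $P$, with $U_0 = 1$ and $\pi(U_t) = \pi(W_t)$. Then $U_t^*W_t$ is a path in $U(1 + \B)$, so $[w] = [U_1]$ in $K_1(\B)$.

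Since $U_1$ commutes with $P$ and $P \sim 1 - P$, this class is represented by a unitary in $1 + P\B P$, and hence by a unitary in some $P_i\B P_i$. So at some stage $k$, the pullback to $Z_k$ of the generator of $K^1(S^3)$ is the class of an automorphism of $E_k$. (Point evaluations contribute nothing to $K^1$.)

The mapping torus of this automorphism is a bundle $E'$ of rank $r_k$ over $Z_k \times \mathbb{T}$. Its class is $[E_k] + \beta$, where $\beta$ is pulled back from a generator of $\widetilde{K}^0(S^4)$ along $S^3 \times \mathbb{T} \rightarrow S^4$. The total Chern class of $\beta$ is $1 + \gamma$, where $\gamma$ generates $H^4(S^3 \times \mathbb{T})$. Hence
$$c_{r_k+2}(E') = \gamma\, c_{r_k}(E_k) \neq 0.$$
This is impossible for a bundle of rank $r_k$.
\end{proof}

\section{Appendix: Results quoted from the literature}

\begin{enumerate}
\item[(F1)] (See \cite{RorUHF} Section 2.) Let $a, b \geq 0$. If $\|a - b\| < \epsilon$, then $(a - \epsilon)_+ \precsim b$. If $a \precsim b$ and $\epsilon > 0$, then $(a-\epsilon)_+ = z^*z$ for some $z$ with $zz^* \in \her(b)$. For any $z$, its polar decomposition gives an isomorphism $\her(z^*z) \cong \her(zz^*)$ which preserves Cuntz classes. If $z^*z \perp zz^*$, it also gives $\her(z^*z + zz^*) \cong \M_2(\her(z^*z))$.

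\item[(F2)] (\cite{Brown}, \cite{Kasparov}.) The inclusion of a full hereditary subalgebra induces isomorphisms in K theory. (The nonseparable case follows from the separable one by continuity.) If $\B$ is separable and stable, then $H \oplus \B \cong \B$ for each countably generated Hilbert $\B$-module $H$, and $(\theta\B)^\infty \cong \B$ for each full projection $\theta \in \B$.

\item[(F3)] (\cite{Mingo}, \cite{CH}, \cite{NSW} Lemma 6.4.) If $\B$ is separable and stable, then $U(\Mul)$ is contractible, and the maps $\pi_0(U(\C)) \rightarrow K_1(\C) \rightarrow K_0(\B)$ are isomorphisms.

\item[(F4)] (\cite{Rieffel}, with \cite{Brown}; \cite{Blackadar} 6.4, 6.5.) Stable rank one passes to matrix algebras, hereditary subalgebras and unitizations. If $\R$ is unital with stable rank one, then projections in $\M_n(\R)$ with the same $K_0$ class are unitarily equivalent.

\item[(F5)] (\cite{TW}.) For separable algebras, $\Z$-stability passes to hereditary subalgebras. If $\A$ is separable and $\Z$-stable, then $a \mapsto a \otimes 1$ is a pointwise limit of isomorphisms $\A \rightarrow \A \otimes \Z$.

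\item[(F6)] (\cite{RorZ}.) In a $\Z$-stable algebra, $(N+1)\langle a \rangle \leq N\langle b \rangle$ implies $a \precsim b$. The algebra $\Z$ has strict comparison with respect to its unique tracial state. There is a unital embedding of $C[0,1]$ in $\Z$ on which this state is the Lebesgue integral.

\item[(F7)] (\cite{Jiang} Theorems 1, 3 and 2.8.) Let $\R$ be unital and $\Z$-stable, and let $P, Q$ be full projections in a matrix algebra over $\R$. If $[P] = [Q]$ in $K_0(\R)$, then $P \sim Q$. If $\tau(P) < \tau(Q)$ for all normalized quasitraces $\tau$, then $P \precsim Q$. The natural map $\pi_k(U(\R)) \rightarrow K_{k+1}(\R)$ is an isomorphism for all $k \geq 0$. On a unital exact algebra, quasitraces are traces (\cite{Haagerup}).

\item[(F8)] A C*-algebra is \emph{separably $\Z$-stable} if each separable subalgebra is contained in a separable $\Z$-stable one. The multiplier algebra of a separable $\Z$-stable algebra is separably $\Z$-stable (\cite{FS}; see also \cite{NW} Proposition 3.17). This property passes to hereditary subalgebras, quotients and extensions (\cite{Schafhauser} Proposition 1.12).

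\item[(F9)] (\cite{Pedersen} Section 5.6.) $\Ped(\B)$ is the smallest dense ideal of $\B$. It contains $\her(a)$ whenever $a \geq 0$ and $fa = a$ for some $f \in \B_+$. Every positive trace functional on $\Ped(\B)$ extends to a densely finite, lower semicontinuous trace on $\B$.
\end{enumerate}

\end{document}
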